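\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A direct proof of quartic stability]{A direct proof of quartic stability for some Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Frank's theorem that the Sobolev deficit on $\mathbb S^1(1/\sqrt{d-2})\times\mathbb S^{d-1}(1)$ controls the fourth power of the $H^1$ distance to the constants, and of its counterparts for subcritical exponents on the circle and on spheres. On a sphere, we apply the Sobolev inequality with a larger exponent to the given function plus a constant. The product is reduced to the circle by a change of variable. We need neither minimizing sequences nor an expansion of the deficit, and all constants are computable.
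\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

By a theorem of Bianchi and Egnell \cite{BiEg}, the deficit in the Sobolev inequality on $\R^d$ controls the squared distance to the optimizers. Engelstein, Neumayer and Spolaor \cite{EnNeSp} found that on a closed manifold a higher power of the distance may be needed, for example on
$$
M:=\Sph^1(\tfrac1{\sqrt{d-2}})\times\Sph^{d-1}(1)\,,\qquad d\geq 3\,.
$$
Frank \cite{Fr} proved that the correct power on $M$ is four, and that the same is true for the subcritical inequalities on the circle and on spheres.

Frank argues by contradiction. He decomposes a minimizing sequence twice and expands the deficit to fourth order, which takes extra work when the exponent is less than four. On $M$, the convergence of the sequence rests on concentration compactness, on moving planes \cite{CaGiSp} and on Schoen's analysis of an ODE \cite{Sc}. The method is presented again in \cite{Fr2} and extended in \cite{FrPe}. For spheres, Brigati, Dolbeault and Simonov \cite{BrDoSi} gave a constructive proof by the carr\'e du champ method along nonlinear diffusion flows. We do not know of an earlier constructive proof on $M$.

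Our purpose is to derive all these results by elementary means from the classical inequality
\begin{equation}\label{eq:sob}
\|u\|_p^2\leq\|u\|_2^2+\frac{p-2}{n}\,\|\nabla u\|_2^2\,,\qquad u\in H^1(\Sph^n)\,.
\end{equation}
Here and throughout, functions are real and \emph{the measures on spheres and on $M$ are normalized to have mass one}. Inequality \eqref{eq:sob} holds for $2<p<\infty$ if $n=1,2$ and for $2<p\leq 2n/(n-2)$ if $n\geq3$; see \cite[Theorem 4]{Be} and also \cite{BVVe}. We use no information about its optimizers. The only other result we quote is that symmetric decreasing rearrangement does not increase $\int_\R (h')^2$ for $0\leq h\in H^1(\R)$ \cite[Lemma 7.17]{LiLo}. In particular, the sharp Sobolev inequality on $M$ is not assumed. It comes out of the proof.

\subsection{Main results}

Let $\lambda$ be the first positive eigenvalue of $-\Delta$, so that $\lambda=d$ on $\Sph^d$ and $\lambda=d-2$ on $M$. Given $q>2$, we write
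$$
G[u]:=\frac{q-2}{\lambda}\,\|\nabla u\|_2^2\,,\qquad
\|u\|^2:=\|u\|_2^2+G[u]\,,\qquad
D[u]:=\|u\|^2-\|u\|_q^2\,.
$$
If $\overline u$ denotes the mean of $u$, then $\|u-\overline u\|$ is the distance from $u$ to the constants in the $H^1$ norm $\|\cdot\|$.

\begin{theorem}\label{sphere}
Let $d\geq1$ and $2<q<\infty$, with $q<2d/(d-2)$ if $d\geq3$. There is a $c_{d,q}>0$ such that
$$
\|u\|^2-\|u\|_q^2\geq c_{d,q}\,\frac{\|u-\overline u\|^4}{\|u\|^2}
\qquad\text{for all}\ 0\neq u\in H^1(\Sph^d)\,.
$$
\end{theorem}

\begin{theorem}\label{product}
Let $d\geq3$ and $q=2d/(d-2)$. There is a $c_d>0$ such that
$$
\|u\|^2-\|u\|_q^2\geq c_d\,\frac{\|u-\overline u\|^4}{\|u\|^2}
\qquad\text{for all}\ 0\neq u\in H^1(M)\,.
$$
\end{theorem}

\emph{Remarks.} (a) Up to normalization, the cases $d=1$ and $d\geq2$ of Theorem \ref{sphere} are Theorems 1 and 2 of \cite{Fr}, and Theorem \ref{product} is Theorem 3 there. Indeed, on $M$ we have $(q-2)/\lambda=4/(d-2)^2$, so the quadratic form of the conformal Laplacian equals $\frac{(d-2)^2}4\operatorname{Vol}(M)\,\|u\|^2$.\\
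(b) As observed in \cite{Fr}, the power four cannot be lowered. To see this, let $y$ be a Cartesian coordinate on $\Sph^d$ or on the first factor of $M$. Then $\|1+\epsilon y\|^2=1+(q-1)\epsilon^2\|y\|_2^2$. This is also the second order Taylor polynomial of $\epsilon\mapsto\|1+\epsilon y\|_q^2$, which is even and is smooth near zero. Hence $D[1+\epsilon y]=\mathcal O(\epsilon^4)$.\\
(c) We obtain formulas for $c_{d,q}$ and $c_d$ in terms of the infimum \eqref{eq:gamma} of an elementary function of one variable. We make no claim that they are sharp, and we do not recover the optimal asymptotic constants for minimizing sequences computed in \cite{Fr}.

\medskip

Poincar\'e's inequality gives $\|u-\overline u\|^2\leq\frac{q-1}{q-2}\,G[u]$. For both theorems it is therefore enough to find a $c>0$ such that
\begin{equation}\label{eq:goal}
\|u\|^2\,D[u]\geq c\,G[u]^2\,.
\end{equation}
Both sides of \eqref{eq:goal} are continuous on $H^1$ and unchanged when $u$ is replaced by $|u|$. By density, \emph{we may assume that $u$ is smooth and positive}.

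We prove \eqref{eq:goal} on $\Sph^d$ in Section \ref{sec:sphere}. In Section \ref{sec:product} we deduce it on $M$ from the case of $\Sph^1$.

\section{Proof of Theorem \ref{sphere}}\label{sec:sphere}

Since $q$ is subcritical, we can fix a $p>q$ for which \eqref{eq:sob} holds on $\Sph^d$. We will apply that inequality to $1-\rho+\rho u$, where
$$
\rho:=\frac{q-1}{p-1}\in(0,1)\,,
$$
and then compare the two exponents pointwise.

Both steps have precedents. Lei, Li, Wu and Wu \cite{LeLiWuWu} add constants to a function in order to compare Beckner's inequalities for different exponents in $[1,2]$. Frank and Ivanisvili used a pointwise majorant to deduce the logarithmic Sobolev inequality on cycles and on the circle from a cubic inequality. Xie and Zhang, and then Chen, Lam and Lu, obtained quartic stability in $L^2$ from the error in that majorant; see \cite{ChLaLu} and the account given there.

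For $t\geq0$ let
$$
\phi_q(t):=\frac{1+\frac2q(t^q-1)-t^2}{q-2}\,,\qquad
\psi(t):=\rho^{-2}\,\phi_p(1-\rho+\rho t)\,,
$$
where $\phi_p$ is defined like $\phi_q$. By concavity,
\begin{equation}\label{eq:tangent}
x^{2/q}\leq 1+\tfrac2q(x-1)\qquad\text{for}\ x\geq0\,,
\end{equation}
with equality only at $x=1$, and likewise for $p$. Thus $\phi_q$ and $\psi$ are positive except at $t=1$, where they vanish together with their first derivatives.

\begin{lemma}\label{pointwise}
The number
\begin{equation}\label{eq:gamma}
\gamma:=\inf_{t\geq0,\ t\neq1}\frac{(\psi(t)-\phi_q(t))\,(1+\psi(t))}{\psi(t)^2}
\end{equation}
satisfies $0<\gamma\leq1$.
\end{lemma}

\begin{proof}
For $t>0$ we have
$$
\phi_q''(t)=2+2(q-1)\int_1^t s^{q-3}\,ds\,,
$$
and similarly for $p$. In particular, $\phi_p''$ is increasing. Since $1-\rho+\rho t\geq t^\rho$,
$$
\psi''(t)\geq\phi_p''(t^\rho)=2+2(q-1)\int_1^t s^{q-2-\rho}\,ds\,,
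$$
where we substituted $s^\rho$ for $s$ and used $\rho(p-1)=q-1$. Therefore
$$
(\psi-\phi_q)''(t)\geq 2(q-1)\int_1^t s^{q-3}\,(s^{1-\rho}-1)\,ds\,.
$$
The right side is positive both for $t>1$ and for $t<1$, and it is asymptotic to $(q-1)(1-\rho)(t-1)^2$ as $t\to1$. Integrating twice from $1$, we see that $\psi-\phi_q$ is positive on $[0,\infty)\setminus\{1\}$ and is at least a positive multiple of $(t-1)^4$ near $1$.

The quotient in \eqref{eq:gamma} is thus continuous and positive on $[0,\infty)\setminus\{1\}$. It stays away from zero as $t\to1$, because $\psi(t)=\mathcal O((t-1)^2)$. It tends to $1$ as $t\to\infty$, because $p>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
The continuous function $\tau\mapsto\|1-\rho+\rho\tau u\|_p$ equals $1-\rho$ at $\tau=0$ and tends to infinity with $\tau$. Since \eqref{eq:goal} is homogeneous, we may assume that
$$
U:=1-\rho+\rho u\qquad\text{satisfies}\qquad\|U\|_p=1\,.
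$$
Put $e:=\|\nabla u\|_2^2/d=G[u]/(q-2)$. Then \eqref{eq:sob}, applied to $U$, reads
$$
\int_{\Sph^d}\psi(u)=\frac{1-\|U\|_2^2}{\rho^2(p-2)}\leq e\,.
$$
By Lemma \ref{pointwise}, the function $H(s):=s-\gamma s^2/(1+s)$ is concave and increasing on $[0,\infty)$, and $\phi_q\leq H\circ\psi$. Using \eqref{eq:tangent} with $x=\|u\|_q^q$ and then Jensen's inequality, we find
$$
\frac{\|u\|_q^2-\|u\|_2^2}{q-2}\leq\int_{\Sph^d}\phi_q(u)\leq\int_{\Sph^d}H(\psi(u))\leq H(e)\,.
$$
In other words, $D[u]\geq(q-2)\gamma e^2/(1+e)$.

It remains to remove the normalization. From $1=\|U\|_p\leq1-\rho+\rho\|u\|_p$ we get $\|u\|_p\geq1$. So \eqref{eq:sob}, applied to $u$, gives
$$
1+e\leq\|u\|_2^2+(p-1)e\leq\frac{p-1}{q-2}\,\|u\|^2\,.
$$
This proves \eqref{eq:goal} with $c=\gamma/(p-1)$.
\end{proof}

The choice of $\rho$ explains the power four. The functions $\psi$ and $\phi_q$ agree to second order at $t=1$ whatever $\rho$ is. Our value makes the third derivatives agree as well, and the fourth derivatives then differ by $4(q-1)(p-q)/(p-1)$. In this way the inequality $p>q$ takes over the role of the secondary nondegeneracy condition in \cite{Fr}.

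\section{Proof of Theorem \ref{product}}\label{sec:product}

In this section
$$
n:=d-1\geq2\,,\qquad q=\frac{2(n+1)}{n-1}\,,\qquad r:=\frac q2+1=\frac{2n}{n-1}\,.
$$
We parametrize $M$ by $(t,\omega)\in\R/\Z\times\Sph^n$, with $t$ proportional to arc length. Then $G[u]=G_1+G_2$, where
$$
G_1:=\kappa\int_M(\partial_tu)^2\,,\qquad
G_2:=\frac4{(n-1)^2}\int_M|\nabla_\omega u|^2\,,\qquad
\kappa:=\frac{q-2}{(2\pi)^2}\,.
$$
The part of $\|u\|^2$ without $t$-derivatives is $\|u\|^2-G_1=\int_0^1K[u(t,\cdot)]\,dt$, with
$$
K[w]:=\int_{\Sph^n}\Big(w^2+\frac4{(n-1)^2}\,|\nabla w|^2\Big)\,d\omega\,.
$$

We begin with a Gagliardo--Nirenberg inequality on the slices. It is due to Wang and Zhang \cite{WaZh} and identifies a weighted Yamabe constant in the sense of Case \cite{Ca}; see also \cite{GN}. We derive it from \eqref{eq:sob} by adding two dimensions. This device goes back to Bakry (see \cite{BaGeLe,Ca,GN}), and we claim no novelty for the lemma or its proof.

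\begin{lemma}\label{slice}
If $0<w\in C^\infty(\Sph^n)$, then $\|w\|_q^q\leq K[w]\,\|w\|_r^{q-2}$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $K[w]=\|w\|_r^r$. Since $q-2=2r/n$, the claim then becomes $\|w\|_q^q\leq K[w]^{(n+2)/n}$.

Write the points of $\Sph^{n+2}$ as $(x\omega,\sqrt{1-x^2}\,\eta)$ with $x\in[0,1]$, $\omega\in\Sph^n$ and $\eta\in\Sph^1$. The normalized measure is $(n+1)x^n\,dx\,d\omega\,d\eta$. Let
$$
P:=w^{-2/(n-1)}\,,\qquad W:=1+x\,(P(\omega)-1)\,.
$$
Then $W$ is a positive Lipschitz function on $\Sph^{n+2}$ with $x\,\partial_xW=W-1$, and
$$
|\nabla W|^2=(1-x^2)(\partial_xW)^2+x^{-2}|\nabla_\omega W|^2=(P-1)^2-(W-1)^2+|\nabla P|^2\,.
$$
Hence \eqref{eq:sob} on $\Sph^{n+2}$, for the function $W^{-n/2}$ and $p=2(n+2)/n$, gives
\begin{align*}
&(n+2)\Big(\int_{\Sph^{n+2}}W^{-n-2}\Big)^{\frac n{n+2}}
\leq\int_{\Sph^{n+2}}W^{-n-2}\big((n+2)W^2+n|\nabla W|^2\big)\\
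&\qquad=\int_{\Sph^{n+2}}\Big(2W^{-n-1}(W+n)+nW^{-n-2}\big(P^2-2P+|\nabla P|^2\big)\Big)\,.
\end{align*}
The $x$-integrals are evaluated by means of
\begin{align*}
\partial_x(x^{n+1}W^{-n-1})&=(n+1)\,x^nW^{-n-2}\,,\\
\partial_x(x^{n+1}W^{-n})&=x^nW^{-n-1}(W+n)\,.
\end{align*}
As $W=P$ at $x=1$, the result is
$$
(n+2)\Big(\int_{\Sph^n}P^{-n-1}\Big)^{\frac n{n+2}}
\leq\int_{\Sph^n}\Big(2P^{-n}+nP^{1-n}+nP^{-n-1}|\nabla P|^2\Big)\,.
$$
On the left, $P^{-n-1}=w^q$. The right side equals $2\|w\|_r^r+nK[w]=(n+2)K[w]$.
\end{proof}

The next lemma is the main step. It replaces $u$ by a function of one variable on an interval of length $L\geq1$. Any dependence of $u$ on $\omega$ makes the interval longer.

\begin{lemma}\label{reduction}
Let $0<u\in C^\infty(M)$. There are $L\geq1$ and a positive, even function $g\in H^1(-L/2,L/2)$, nonincreasing on $[0,L/2]$, such that
\begin{equation}\label{eq:red}
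\int_{-L/2}^{L/2}g^q\geq\|u\|_q^q\,,\qquad
\int_{-L/2}^{L/2}g^2=\|u\|^2-G_1\,,\qquad
\kappa\int_{-L/2}^{L/2}(g')^2\leq G_1
\end{equation}
and, with $a:=(L-1)/2$,
\begin{equation}\label{eq:transversal}
G_2\leq2\int_{-a}^{a}g^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider the smooth, positive functions
$$
f(t):=\|u(t,\cdot)\|_{L^r(\Sph^n)}\,,\qquad z(t):=K[u(t,\cdot)]/f(t)^2\,.
$$
For every $t$ they satisfy
\begin{gather}
\int_{\Sph^n}u^q\,d\omega\leq zf^q\,,\qquad
\frac{(f')^2}z\leq\int_{\Sph^n}(\partial_tu)^2\,d\omega\,,\label{eq:s1}\\
\frac2{(n-1)^2}\int_{\Sph^n}|\nabla_\omega u|^2\,d\omega\leq(z-1)f^2\,.\label{eq:s2}
\end{gather}
The first bound in \eqref{eq:s1} is Lemma \ref{slice}. The second follows from the first by applying the Schwarz inequality to $f^{q/2}f'=\int_{\Sph^n}u^{q/2}\,\partial_tu\,d\omega$, which holds since $r-1=q/2$. The bound \eqref{eq:s2} follows from \eqref{eq:sob} with $p=r$, because $\frac{r-2}n\leq\frac2{(n-1)^2}$. In particular, $z\geq1$.

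We introduce the variable
$$
\sigma(t):=\int_0^tz(s)\,ds\,,\qquad L:=\sigma(1)\geq1\,,
$$
and define $L$-periodic functions $h$ and $\theta$ by $h(\sigma(t)):=f(t)$ and $\theta(\sigma(t)):=1-1/z(t)$. Since $d\sigma=z\,dt$, the integrals of $h^q$, $h^2$ and $(h')^2$ over a period are
$$
\int_0^1zf^q\,dt\,,\qquad\int_0^1zf^2\,dt\,,\qquad\int_0^1\frac{(f')^2}z\,dt\,.
$$
By \eqref{eq:s1} and the definition of $z$, the relations \eqref{eq:red} therefore hold with $h$ in place of $g$. Moreover, by \eqref{eq:s2},
$$
G_2\leq2\int_0^L\theta h^2\,d\sigma\,,\qquad\text{where}\quad 0\leq\theta\leq1\quad\text{and}\quad\int_0^L\theta\,d\sigma=2a\,.
$$

Now restrict $h-\min h$ to a period that starts at one of its zeros, extend it by zero to $\R$, and let $g$ be $\min h$ plus the symmetric decreasing rearrangement of this function. On $[-L/2,L/2]$, the function $g$ is equimeasurable with $h$ and $\int(g')^2\leq\int(h')^2$. This proves \eqref{eq:red}. Finally,
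$$
\int_0^L\theta h^2\,d\sigma\leq2a\,g(a)^2+\int_0^L\big(h^2-g(a)^2\big)_+\,d\sigma=\int_{-a}^ag^2\,d\sigma\,,
$$
which proves \eqref{eq:transversal}.
\end{proof}

To return to a circle of length one, we cut off the two ends of the interval.

\begin{proof}[Proof of Theorem \ref{product}]
\emph{Step 1.} Take $g$ from Lemma \ref{reduction} and let $v$ be its restriction to $[-\frac12,\frac12]$. Since $g$ is even, $v$ is an $H^1$ function on $\R/\Z$. Identifying $\R/\Z$ with $\Sph^1$, we have $G[v]=\kappa\int_{-1/2}^{1/2}(g')^2\leq G_1$. By Section \ref{sec:sphere} there is a $c_0>0$, depending only on $q$, such that
\begin{equation}\label{eq:circle}
\|v\|^2\,D[v]\geq c_0\,G[v]^2\,.
\end{equation}
Let $J:=\{\frac12<|\sigma|<\frac L2\}$ be the discarded set and $B:=\int_Jg^2\,d\sigma$. By \eqref{eq:red},
\begin{equation}\label{eq:norms}
\|u\|^2=\|v\|^2+(G_1-G[v])+B\,.
\end{equation}
On $J$ we have $g\leq\min v\leq\|v\|_q$. So \eqref{eq:red} and \eqref{eq:tangent} give
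$$
\|u\|_q^2\leq\big(\|v\|_q^q+\|v\|_q^{q-2}B\big)^{2/q}\leq\|v\|_q^2+\tfrac2q\,B\,.
$$
We subtract this from \eqref{eq:norms} and use $1-2/q=2/d$ to obtain
\begin{equation}\label{eq:key}
D[u]\geq D[v]+(G_1-G[v])+\tfrac2d\,B\,.
\end{equation}
All three terms on the right are nonnegative. In particular $D[u]\geq0$, which is the sharp Sobolev inequality on $M$.

\medskip

\emph{Step 2.} Let $\delta:=\|u\|\,D[u]^{1/2}$. Our goal \eqref{eq:goal} is to bound $G_1$ and $G_2$ by multiples of $\delta$. Since $D[u]\leq\|u\|^2$, we have $D[u]\leq\delta$. Since $\|v\|\leq\|u\|$ and $D[v]\leq D[u]$, inequality \eqref{eq:circle} gives $G[v]\leq c_0^{-1/2}\delta$. Hence, by \eqref{eq:key},
$$
G_1\leq(1+c_0^{-1/2})\,\delta\qquad\text{and}\qquad B\leq\tfrac d2\,\delta\,.
$$
To bound $G_2$, note that a shift by $\frac12$ maps $(0,a)$ onto the right half of $J$. For $0<\sigma<a$, the Schwarz inequality yields
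$$
g(\sigma)^2=\Big(g(\sigma+\tfrac12)-\int_\sigma^{\sigma+1/2}g'\Big)^2\leq2\,g(\sigma+\tfrac12)^2+\int_\sigma^{\sigma+1/2}(g')^2\,.
$$
We integrate over $(0,a)$ and use \eqref{eq:transversal}, the evenness of $g$ and \eqref{eq:red}. This gives
$$
G_2\leq4\int_0^ag^2\leq4B+2\int_0^{L/2}(g')^2\leq4B+\kappa^{-1}G_1\,.
$$
Altogether,
$$
G[u]=G_1+G_2\leq\Big(2d+(1+\kappa^{-1})(1+c_0^{-1/2})\Big)\,\delta\,.
$$
Squaring, we obtain \eqref{eq:goal} on $M$.
\end{proof}

\end{document}
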